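\documentclass{amsart}
\usepackage[british]{babel}
\usepackage{amsmath,amssymb,amsthm,graphicx}
\usepackage[shortlabels]{enumitem}
\usepackage{hyperref}
\setlist[enumerate]{label=(\alph*)}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}

\newcommand{\C}{\mathbb C}\newcommand{\Z}{\mathbb Z}\newcommand{\Q}{\mathbb Q}
\newcommand{\PP}{\mathbb P}\newcommand{\TT}{\mathbb T}
\newcommand{\T}{\mathsf T}\renewcommand{\O}{\mathsf O}
\newcommand{\I}{\mathsf I}\newcommand{\OT}{\mathsf{OT}}
\newcommand{\sY}{\mathsf Y}\newcommand{\h}{\mathfrak h}\newcommand{\cc}{\mathfrak c}
\newcommand{\cA}{\mathcal A}\newcommand{\cR}{\mathcal R}\newcommand{\cS}{\mathcal S}
\newcommand{\cU}{\mathcal U}\newcommand{\cX}{\mathcal X}\newcommand{\cY}{\mathcal Y}
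\DeclareMathOperator{\Spec}{Spec}\DeclareMathOperator{\Proj}{Proj}
\DeclareMathOperator{\Sym}{Sym}\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\Div}{div}\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\GL}{GL}\DeclareMathOperator{\SL}{SL}\DeclareMathOperator{\Sp}{Sp}

\title[Singular points of minimal models of symplectic linear quotients]
{The singular points of minimal models of symplectic linear quotients:
the complex imprimitive case}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Bellamy, Schmitt and Thiel proved that, with at most 39 exceptions, the quotient of
$\C^4$ by a symplectically primitive, complex imprimitive symplectic reflection group
has a singular $\Q$-factorial terminalization. We determine the singular locus of the
terminalization for every group in this infinite class, giving the exact number of
singular points and a local model for each. There are at least 2 and at most 55 of
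them, both bounds are attained, and all but at most four are cyclic quotient
singularities. The answer is read off from the root systems $E_6$, $E_7$ and $E_8$.
No computer calculation is used.
\end{abstract}

\maketitle

\section{Introduction: the problem and what is known}

Let $V$ be a complex symplectic vector space and $K<\Sp(V)$ a finite group. The
quotient $V/K$ seldom has a symplectic resolution, but by \cite{BCHM} it always has a
\emph{$\Q$-factorial terminalization}, that is, a projective crepant birational
morphism $Y\to V/K$ with $Y$ terminal and $\Q$-factorial. By work of Namikawa the
singularities of $Y$ do not depend on the choice of $Y$, so a projective symplectic
resolution exists precisely when $Y$ is smooth. In dimension four $Y$ has finitely many
singular points \cite{Nam01}, and the existence question becomes part of a finer one.

\medskip
\noindent\textbf{Problem.} How many singular points does $Y$ have, and what are they?
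\medskip

We solve this problem for the symplectically primitive, complex imprimitive groups on
Cohen's list \cite[Theorem 3.6]{Cohen}. These are the groups $E(G)<\Sp_4(\C)$, recalled
in Section~\ref{sec:groups}, where $G<\GL_2(\C)$ is one of
\[
\mu_d\T\ \ (6\mid d),\qquad \mu_d\O\ \ (4\mid d),\qquad
\mu_d\I\ \ (4,6\text{ or }10\mid d),\qquad \OT_d\ \ (2\mid d,\ 8\nmid d).
\]
Here $\T,\O,\I$ are the binary polyhedral groups, $\mu_d$ is the group of scalars of
order $d$, and $\OT_d=\mu_d\T\cup(\mu_{2d}\setminus\mu_d)(\O\setminus\T)$. Our starting
point is the main result of \cite{BST22}.

\begin{theorem}[Bellamy--Schmitt--Thiel]\label{thm:BST}
For all but possibly $39$ of these groups, the terminalization of $\C^4/E(G)$ is
singular.
\end{theorem}

The proof constructs a small simple module for a symplectic reflection algebra. This
detects a singular point without describing it. The 39 groups and six complex primitive
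groups are the cases left open in \cite{BST23}. The Namikawa--Weyl groups of the
quotients are computed in \cite{BRS}. The work closest to ours concerns other groups.
Bellamy, Bonnaf\'e, Fu, Juteau, Levy and Sommers \cite{BBFJLS} found isolated
singularities on blow-ups of dihedral quotients, and Berry \cite{Berry} found one on a
partial resolution of $\C^4/G_5$.

The following singularities will occur.
\begin{itemize}
\item $C_r$ denotes an isolated quotient singularity $\C^4/\mu_r$. It is smooth if
$r=1$.
\item $\sY_n$ is the variety of \cite{BBFJLS}, which is singular exactly when $n\ge4$.
Its quotient $\sY_n'$ by an involution is singular exactly when $n\geq3$; see
Lemma~\ref{lem:dihedral}.
\item $X(\Phi,\lambda)$ and $B(\Phi,\lambda)$ are graded affine fourfolds, attached in
Section~\ref{sec:local} to a root system and a weight. We put
$X_4(r)=X(D_4,\frac r2\varpi_1)$ and $X_5(r)=X(D_5,\frac r5\varpi_5)$. These two are
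always singular.
\end{itemize}
Each $G$ occurs in exactly one row of Table~\ref{tab:main}, with a parameter $k\ge1$.
The value $k=1$ means that $G$ is a complex reflection group.

\begin{theorem}\label{thm:main}
Let $Y$ be a $\Q$-factorial terminalization of $\C^4/E(G)$. Up to local analytic
isomorphism, the singular points of $Y$ are those listed in Table~\ref{tab:main},
smooth entries being discarded. The symbol $B$ is to be read as follows.
\begin{enumerate}
\item If $k>1$ or $G=\mu_{30}\I$, it is one singular point, the vertex of the cone
$B(\Phi,\lambda)$ specified by Table~\ref{tab:roots}.
\item For $\mu_6\I$ it is two singular points of
$B(E_7,\frac15\varpi_2+\frac1{10}\varpi_6)$. For $\mu_{10}\I$ it is $\sY_5$, and for
$\mu_{12}\I$ it is $C_2$. For the other groups with $k=1$ it is to be omitted.
\end{enumerate}
The same list describes the generic Calogero--Moser space of $E(G)$.
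\end{theorem}

\begin{corollary}
The number of singular points of $Y$ lies between $2$ and $55$. It is $2$ exactly for
$\mu_6\T$, $\OT_2$ and $\OT_4$, and it is $55$ exactly for $\mu_{60k}\I$ with $k\ge3$.
In particular, Theorem~\ref{thm:BST} has no exceptions.
\end{corollary}

The proof also covers one of the six complex primitive groups. We do not treat the
other five.

\begin{corollary}\label{cor:O1}
Every $\Q$-factorial terminalization of $\C^4/W(O_1)=\Sym^3\C^2/\I$ has exactly four
singular points.
\end{corollary}

The subgroup $G$ has index two in $E(G)$ and commutes with a Hamiltonian circle action.
Reducing its Calogero--Moser space by the circle gives a line in the deformation space
of a Kleinian singularity of type $E$. The fixed points of the circle arise where this
line meets root hyperplanes (Sections~\ref{sec:CM} and~\ref{sec:local}). We pass from
$G$ to $E(G)$ by an affine blow-up (Section~\ref{sec:global}). The groups in
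Theorem~\ref{thm:main}(b) are treated in Sections~\ref{sec:small} and~\ref{sec:last}.

Two ideas are borrowed. Resolving the quotient by a normal subgroup first is the method
of \cite{BS}, and its use for these groups is suggested in a remark in \cite{BST22}. Our
affine blow-up is modelled on those which produce Coulomb branches from hypertoric
varieties \cite{BF}.

\section{The groups and their dihedral subgroups}\label{sec:groups}

Let $V=\C^2\oplus\C^2$ with the form $dx_1\wedge dy_2-dx_2\wedge dy_1$. The group
$E=E(G)$ is generated by $G$ and $s$, where
\[
g(x,y)=(gx,(\det g)^{-1}gy),\qquad s(x,y)=(y,x).
\]
Put $t=x_1y_2-x_2y_1$ and $\tau=t^2$. Degrees and $\C^\times$-actions refer to the
homotheties of $V$. The torus $\TT=\C^\times/\mu_d$ acts on $V/G$ by $(zx,z^{-1}y)$,
and its moment map is a multiple of $t$.

We take the following from \cite[Sections 2 and 3]{BST22}. The centre of $G$ is $\mu_d$,
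and $\det G=\mu_m$ with $m=\nu d/2$, where $\nu=2$ for $\OT_d$ and $\nu=1$ otherwise.
The symplectic reflections outside $G$ are the elements $zs$ with $z\in\mu_d$. They form
$2/\nu$ conjugacy classes, and the class of $s$ generates the normal subgroup
$N_m=\langle\mu_m,s\rangle$.

Let $\bar\Gamma$ be the image of $G$ in $\mathrm{PGL}_2(\C)$, of order
$h\in\{12,24,60\}$, and let $\Gamma$ be its preimage in $\SL_2(\C)$. There are three
orbits of lines $\ell_i\subset\C^2$ with non-trivial stabilizer in $\bar\Gamma$, of
orders $(p_1,p_2,p_3)=(2,3,3)$, $(2,3,4)$ or $(2,3,5)$. Write $p_i=e_in_i$, where $e_i$
is the order of the pointwise stabilizer of $\ell_i$ in $G$. For $\mu_d\Gamma$ we have
$e_i=\gcd(p_i,d/2)$; all values are in Table~\ref{tab:roots}.

Conjugation by $s$ sends a reflection which fixes $\ell$ and has eigenvalue $\zeta$ on
$\ell'$ to the one which fixes $\ell'$ and has eigenvalue $\zeta^{-1}$ on $\ell$. The
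\emph{opposite} lines $\ell$ and $\ell'$ lie in the same orbit, except that the two
orbits of $\T$ with $p_i=3$ are opposite to each other.

For finite $K<\Sp(V)$, let $\cc(K)$ be the space of class functions on the symplectic
reflections of $K$. The spectra of the centres of the symplectic reflection algebras
\cite{EG} form the \emph{Calogero--Moser family}, a graded Poisson deformation of $V/K$
over $\cc(K)$. The next theorem combines \cite[Theorem 5.5]{Nam11},
\cite[Lemma 2 and Remark 10]{Nam15} and \cite[Theorem 1.4 and Corollary 1.6]{Bel16}.

\begin{theorem}[Namikawa, Bellamy]\label{thm:def}
A $\Q$-factorial terminalization $Y$ of $V/K$ has a $\C^\times$-equivariant Poisson
deformation $\cY\to H^2(Y,\C)\cong\cc(K)$ which is analytically locally trivial along
$Y$. It has a projective, fibrewise birational morphism to the Calogero--Moser family,
which is an isomorphism on general fibres. Every complete curve $C\subset\cY_c$
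satisfies $c\cdot C=0$.
\end{theorem}

Every point of $\cY$ has a limit in $Y$. So in dimension four the singular points of the
fibres form disjoint $\C^\times$-stable sections, along which the analytic type is
constant. In particular we may choose $Y$ as we like.

For $n\ge1$ let $\widetilde\sY_n$ be the normalized closure of the graph of
\[
[t:x^n-y^n]\colon V/N_n\dashrightarrow\PP(\C\oplus\Sym^n\C^2).
\]
Let $\sY_n$ be the affine chart on which $\beta=(x^n-y^n)/t$ is regular, and let
$\sY_n'$ be its quotient by $N_{2n}/N_n$.

\begin{lemma}\label{lem:dihedral}\leavevmode
\begin{enumerate}
\item The morphism $\widetilde\sY_n\to V/N_n$ is crepant. The complement of $\sY_n$ is
covered by the $\SL_2$-translates of a chart $\C^4$ with Darboux coordinates
$a_1=x_1y_1$, $\alpha_1$, $a_2=x_1^n+y_1^n$, $\alpha_2$, of degrees $2,0,n,2-n$. In this
chart the complement is $\alpha_2=0$, and
\begin{equation}\label{eq:tau}
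\tau=n^2\alpha_2^2\,(a_2^2-4a_1^n).
\end{equation}
\item We have $\sY_1=\SL_2\times\C$, $\widetilde\sY_2=T^*(\PP^1\times\PP^1)$ and
$\sY_3=\Sym^3\C^2$. For $n\ge4$, $\sY_n$ is a cone whose vertex is its unique singular
point.
\item $\sY_n'$ is smooth for $n\le2$ and has one singular point for $n\ge3$. Moreover
$\sY_3'=C_2$.
\end{enumerate}
\end{lemma}

\begin{proof}
For $n\geq4$, parts (a) and (b) are in \cite[Section 2]{BBFJLS}. For any $n$, define
$\alpha_i$ by $y_2\,dx_1+x_2\,dy_1=\alpha_1da_1+\alpha_2da_2$. Then
$\C[V]\subset\C[x_1,y_1,\alpha_1,\alpha_2]$, where every anti-invariant is divisible by
$J=x_1^n-y_1^n$. Since $t=n\alpha_2J$ and $x_1^{n-1}x_2-y_1^{n-1}y_2=\alpha_1J$, this is
the chart $J\ne0$. Its translates cover everything but $\{\beta=0\}$.

For $n=1$ the chart $\sY_1$ has coordinates $x+y,\beta,\tau$ with
$(x+y)\wedge\beta=-2$. For $n=2$ our map is the Segre embedding of $([x+y],[x-y])$. In
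both cases $\beta$ never vanishes. For $n\ge3$ the Hessian of $\beta$ is a non-zero
multiple of $(xy)^{n-2}$, so $\beta$ vanishes only at the vertex. For $n=3$ the forms
$xy$ and $x^3+y^3$ are covariants of $\beta$, so $\beta$ is a system of coordinates.
Part (c) follows because the involution sends $\beta$ to $-\beta$.
\end{proof}

\begin{lemma}\label{lem:abelian}
Let a finite group $H<\C^\times\times\C^\times$ act on $T^*\C\times T^*\C$. Let
$H_1,H_2$ be its intersections with the two factors, and let $r=|H/H_1H_2|$. A
projective crepant terminal model of the germ $\C^4/H$ is smooth apart from
$|H_1||H_2|$ points of type $C_r$.
\end{lemma}

\begin{proof}
Let $S_i$ be the minimal resolution of $\C^2/H_i$. The cyclic group $H/H_1H_2$ acts
faithfully and symplectically on each $S_i$, hence freely away from the $|H_i|$ torus
fixed points. So the quotient of $S_1\times S_2$ is a model as described. An ample
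divisor on any other model is positive on the exceptional curves over the
two-dimensional leaves. It is therefore ample on this model too, and the two coincide.
\end{proof}

From now on $Y$ is a $\Q$-factorial terminalization of
$\bar Y=\widetilde\sY_m/(E/N_m)$, and hence of $V/E$. Let $U=\sY_m/(E/N_m)$, with
preimage $Y_U\subset Y$. We have $m\ge3$ unless $G$ is $\mu_4\O$, $\mu_4\I$ or $\OT_2$.
These three groups preserve a symplectic decomposition of $V$ (compare \cite{Taylor}),
but we keep them on the list.

\begin{proposition}\label{prop:outside}
If $m\ge3$, the singular points of $Y$ outside $Y_U$ are $2e_i/\nu$ points of type
$C_{n_i}$ for each $i$ with $n_i>1$.
\end{proposition}

\begin{proof}
Singular points are fixed by $\C^\times$. The fixed locus in
$\widetilde\sY_m\setminus\sY_m$ is a $\PP^1$, the union of the $\alpha_1$-axes of the
charts. Consider a point of it whose stabilizer in $\bar\Gamma$ has order $p$, and make
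it the origin of a chart. Its stabilizer $H$ in $E/N_m=G/\mu_m$ has order $2p/\nu$. The
elements $\diag(g_1,g_2)$ of $H$ multiply $(a_1,a_2)$ by $(g_1/g_2,g_1^m)$. Those fixing
$a_1$ are the $2/\nu$ classes of scalars. Those fixing $a_2$ are represented by the
elements $\diag(1,g_2)$ of $G$. Now apply Lemma~\ref{lem:abelian}.
\end{proof}

\section{Calogero--Moser spaces and root systems}\label{sec:CM}

Let $\cX=\Spec\cA\to\cc(G)$ be the Calogero--Moser family of the smaller group $G$, and
let $\cA=\bigoplus_j\cA_j$ be its decomposition into $\TT$-weights. The moment map $t$
lifts to the Euler element of $\cA_0$. We normalize the lift so that $s(t)=-t$, and we
rescale it when convenient. Write $X_c$ for the fibres and $Z_c=X_c/\!/\TT$. Extension
by zero embeds $\cc_1=\cc(G)^s$ in $\cc(E)$. For $c\in\cc_1$ the Calogero--Moser space
of $E$ is $X_c/s$.

For a simply laced root system, let $\cS\to\h/W$ be the subregular Slodowy slice
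\cite{Slodowy}. It is the universal graded Poisson deformation of the Kleinian
singularity, and the period map of its simultaneous resolution over $\h$ is the identity
\cite[Example 11]{Nam15}. The fibre over $\kappa\in\h$ has one singular point for each
irreducible component $\Phi$ of the root system $\kappa^\perp$. Near that point the
family is induced from the slice for $\Phi$ by orthogonal projection.

Let $\widehat\Phi$ be the root system $E_6$, $E_7$ or $E_8$ of $\Gamma$, and let
$\varpi$ be the fundamental weight of the branch node. The three legs have types
$A_{p_i-1}$. We identify $\varpi^\perp$ with the triples of vectors in $\C^{p_i}$ whose
entries sum to zero.

\begin{proposition}\label{prop:period}
Put $\widehat\lambda=\frac dh\varpi$. There is a linear map $c\mapsto\bar c$ from
$\cc_1$ to $\varpi^\perp$ with the following properties.
\begin{enumerate}
\item The $i$-th component of $\bar c$ is a list of $e_i$ numbers, each repeated $n_i$
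times. The only further restriction is that the lists of opposite lines are negatives of
each other, up to order.
\item $Z_c$ is the pull-back of $\cS$ along $t\mapsto\bar c+t\widehat\lambda$. The map to
$\h/W$ factors through $\tau$, and $s$ acts on the pull-back by $t\mapsto-t$ alone.
\item $\C[X_c]=\bigoplus_jH^0(Z_c,\mathcal O(jD))$ for a Weil divisor $D$ whose rational
Chern class on the general fibre of $t$ is $\widehat\lambda$.
\item For general $c\in\cc_1$ the singularities of $X_c$ are isolated.
\end{enumerate}
\end{proposition}

\begin{proof}
The map $\Spec\cA_0\to\cc(G)\times\C_t$ is a graded Poisson deformation of
$\C^2/\Gamma$, so it is induced by a map to $\h/W$. The variety
$\Proj\bigoplus_{j\ge0}\cA_j$ deforms the partial resolution $T^*\PP^1/\bar\Gamma$,
which has an $A_{p_i-1}$ point for each $\ell_i$.

By the Bezrukavnikov--Etingof isomorphism \cite{BE,Bel11}, near a non-zero
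$x\in\ell_i$ the family $\cX$ is the Poisson product of $T^*\ell_i$ and the
Calogero--Moser family of $\mu_{e_i}$. The latter is $uv=\prod_{a=1}^{e_i}(z-k_a)$,
where the $k_a$ sum to zero. As $i$ varies, the $k_a$ are linear coordinates on
$\cc(G)$. The isomorphism is given by Dunkl operators, so it is equivariant for the
stabilizer $\mu_{n_i}<\TT$ of $Gx$, which acts faithfully on $u$. Hence the
$A_{p_i-1}$ point is deformed to
\[
u'v'=\prod_a(z-k_a)^{n_i}.
\]
These families have simultaneous resolutions. We obtain a symplectic deformation of the
minimal resolution of $\C^2/\Gamma$. Its period map $\kappa(c,t)$ lifts the classifying
map and is homogeneous, hence linear. Up to a factor, the periods along a leg are the
differences of consecutive roots of the polynomial above. The family at $c=0$ is not
constant in $t$. So after rescaling $t$ we have
$\kappa=\bar c+(t+l(c))\widehat\lambda$ with $l$ linear. Replacing $c(g)$ by $c(g^{-1})$
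on $\mu_{e_i}$ negates the list $(k_a)$, which proves (a).

The involution $s$ acts trivially on $\C^2/\Gamma$, whose functions are polynomials in
the coefficients of $xy$. Over $\cc_1$ it therefore acts trivially on $\cA_0/(t)$, by
Nakayama's lemma. Thus $\Spec\cA_0^s\to\cc_1\times\C_\tau$ is a graded Poisson
deformation whose base change is $\Spec\cA_0$. It follows that
$\langle\kappa,\kappa\rangle$ is even in $t$, so $l$ vanishes on $\cc_1$. This is (b).

In $V/G$, the points which are not stable for $\TT$ or have non-trivial stabilizer form
a set of codimension two. By semicontinuity the codimension in the normal variety $X_c$
is at least two. This gives $D$, which corresponds to $\mathcal O(1)$ on the Proj above.
On the special fibre $\mathcal O(1)$ comes from $\mathcal O_{\PP^1}(d)$. It has degree
$d/h$ on the central curve and degree $0$ on the legs, which proves (c).

Finally, a two-dimensional symplectic leaf of $X_c$ would degenerate to a reflection
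plane. This is impossible when the $k_a$ are distinct, by the local description above.
\end{proof}

Fix a very general $c\in\cc_1$. Call $\langle\alpha,\varpi\rangle$ the \emph{level} of a
root. The maximal level is $3$, $4$ or $6$, and the roots of level $j>0$ are the weights
of
\[
\textstyle\bigotimes_{i=1}^3\Lambda^{j\bmod p_i}\,\C^{p_i}.
\]
So such a root $\alpha$ is a triple of subsets, and $\langle\alpha,\bar c\rangle$ is the
sum of the corresponding entries. Let $\widehat\Phi_t$ be the system of roots orthogonal
to $\bar c+t\widehat\lambda$. Its roots of level zero form
$M=\prod_iA_{n_i-1}^{e_i}$.

\begin{lemma}\label{lem:roots}
For $t\ne0$, each component of $\widehat\Phi_t$ not contained in $M$ contains exactly one
$W(M)$-orbit of roots of positive level. These orbits, and the components of
$\widehat\Phi_0$ not contained in $M$, are as in Table~\ref{tab:roots}.
\end{lemma}

\begin{proof}
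A root of level $j>0$ lies in $\widehat\Phi_t$ for the single value
$t=-\frac hd\langle\alpha,\bar c\rangle/j$. Comparing coefficients of the free parameters
shows that roots giving the same $t\neq0$ have the same level. The only case needing care
is $(p_3,e_3)=(4,2)$, where a parameter can occur twice at level $2$. But then $e_1=2$,
and the parameter of the first leg separates odd from even levels.

So the highest root of a component involves exactly one simple root outside $M$, with
coefficient one. This gives the first claim. The table is obtained by listing triples of
subsets, as in the following example.
\end{proof}

\begin{example}
For the row $\mu_{6k}\I$ we have $\bar c=(0,0;\gamma,0,-\gamma;0,0,0,0,0)$ and
$M=A_1A_4$. The roots with $\langle\alpha,\bar c\rangle=\gamma$ form one orbit in each of
the levels $1,2,4,5$. These are the weights of $\C^2\otimes\C^5$, $\Lambda^2\C^5$,
$\Lambda^4\C^5$ and $\C^2$, and they give components $A_6$, $D_5$, $A_5$ and $A_2$.

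There are $10,10,20,5,2,5$ roots of levels $1,\dots,6$ orthogonal to $\bar c$. With $M$
they form a system $E_7$. Its simple roots outside $M$ are the lowest weights of
$\C^2\otimes\C^5$ in level $1$ and of $\Lambda^2\C^5$ in level $2$. So $\varpi$ projects
to $2\varpi_2+\varpi_6$, in Bourbaki's numbering.
\end{example}

\section{Local models}\label{sec:local}

Let $\Phi$ be an irreducible simply laced root system with weight lattice $P$. Let
$\lambda\ne0$ be a dominant rational weight, and let $M$ now be the set of roots
orthogonal to it. Let $Z_\lambda$ be the pull-back of the slice for $\Phi$ along
$t\mapsto t\lambda$. This is a cone with $\deg t=2$, whose canonical module is generated
in degree $4$. Its simultaneous resolution has Picard group $P$ and one exceptional
divisor for each simple root of $M$. So $Z_\lambda$ and its completion both have class
group $P/\Z M$. For a $\C^\times$-stable divisor $D$ whose class projects to $\lambda$,
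put
\[
X(\Phi,\lambda)=\Spec A,\qquad
A=\bigoplus_{j\in\Z}A_j,\qquad A_j=H^0(Z_\lambda,\mathcal O(jD))\,u^j .
\]
We require $X(\Phi,\lambda)$ to be smooth away from the vertex. This means that $D$
generates the local class groups along the singular curves of $Z_\lambda$.

In our cases $X(\Phi,\lambda)$ then depends only on $\lambda$. Indeed, $P/\Z M$ has
torsion only when $M$ contains both spin nodes of a diagram $D_n$, $n\ge3$, and then
$\lambda$ has two lifts. If these nodes are isolated in $M$, only one lift is admissible.
Otherwise the diagram automorphism exchanges the two.

Suppose that $s\colon t\mapsto-t$ acts on $Z_\lambda$, and that $D+sD=\Div Q$ with $Q$
homogeneous and invariant. Then $s(u)=Q/u$ extends $s$ to $X=X(\Phi,\lambda)$, uniquely
up to conjugation by the torus. We grade $A$ by $\deg u=\frac12\deg Q$. The fixed surface
$\{t=0,\ u^2=Q\}$ has degree two over the Kleinian singularity
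$S=\{t=0\}\subset Z_\lambda$. Let $\Sigma$ be a union of its components, of degree
$\nu\in\{1,2\}$. Define
\begin{equation}\label{eq:R}
R(X,\Sigma)=\{F\in\C[X][t^{-1}]^s\mid\ord_\Sigma F\ge0\},\qquad
B(\Phi,\lambda)=\Spec R(X,\Sigma),
\end{equation}
where $\ord_\Sigma$ is the order of vanishing along each component. The definition of
$R(X,\Sigma)$ makes sense for $X_c$ as well, and it commutes with completion on the base.

\begin{proposition}\label{prop:local}
The fixed points of $\TT$ on $X_c$ correspond to the pairs $(t_0,\Phi)$, where $\Phi$ is
a component of $\widehat\Phi_{t_0}$ on which $\widehat\lambda$ has non-zero projection
$\lambda$. After completing $Z_c$ at the image of such a point, $X_c$ becomes isomorphic
to $X(\Phi,\lambda)$. If $t_0=0$, the isomorphism can be chosen to commute with $s$.
\end{proposition}

\begin{proof}
There is a fixed point over $z\in Z_c$ exactly when $D$ has infinite order in the local
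class group. In that case $z$ is a singular point of a fibre of $t$, so it belongs to a
pair $(t_0,\Phi)$. By Proposition~\ref{prop:period} and the local structure of $\cS$, the
germ of $Z_c$ is that of $Z_\lambda$, and $D$ projects to $\pm\lambda$. The sign does not
affect $A$.

For $t_0=0$ this isomorphism of germs commutes with $s$. Hence $s(u)=Q'/u$, where $Q'$ is
invariant and has divisor $D+sD$. So $Q'$ is the product of a homogeneous invariant $Q$
and an invariant unit. Divide $u$ by a square root of this unit.
\end{proof}

\begin{lemma}\label{lem:models}\leavevmode
\begin{enumerate}
\item Let $\Phi=A_{a+b-1}$ and $M=A_{a-1}A_{b-1}$, with remaining simple root $\alpha$.
Then $X(\Phi,\lambda)$ has type $C_r$, where $r=ab\langle\lambda,\alpha\rangle$.
\item If $\Phi$ has type $D$ or $E$, the corresponding point of $X_c$ is neither smooth
nor a cyclic quotient singularity.
\item If $\Phi=A_1$ and $\langle\lambda,\alpha\rangle=n$, then $B(\Phi,\lambda)$ is
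$\sY_n$ for $\nu=2$ and $\sY'_{n/2}$ for $\nu=1$.
\item $\Spec R(X,\Sigma)$ is smooth over the smooth locus of $X$.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) Here $Z_\lambda=\{vv'=z_1^az_2^b\}$ is the quotient of $T^*\C^2$ by
$\{(g_1,g_2)\mid g_1^ag_2^b=1\}$. The class $D$ is a character $g_1^ig_2^j$ of this group,
with $|i/a-j/b|=\langle\lambda,\alpha\rangle$. So $X$ is the quotient of $T^*\C^2$ by the
kernel of that character, which has order $|bi-aj|$. The kernel is cyclic because the
singularity is isolated.

(b) Otherwise we could diagonalize $\TT$ together with the local group. The reduced
surface would then be toric, and so of type $A$.

(c) We have $X=V/\mu_n$ with its standard involution. By \eqref{eq:tau}, the divisors of
$\sY_n$ on which $\tau$ vanishes are exactly the exceptional divisors over the reflection
planes of $N_n$. Compare this with \eqref{eq:R}.

(d) Blow up $\Sigma$ and remove the strict transform of $\{t=0\}$. The result is smooth,
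the fixed locus of $s$ is the exceptional divisor, and the quotient by $s$ is
$\Spec R(X,\Sigma)$.
\end{proof}

Let $\Phi$ have type $A_3$, $D$ or $E$. Write $\varpi_0$ for the fundamental weight of its
central node, and put $\delta=2\langle\lambda,\varpi_0\rangle$. We filter
$R=R(X,\Sigma)$ by the highest $\TT$-weight occurring in an element. The component of
that weight is called its \emph{leading term}.

\begin{proposition}\label{prop:cone}
Leading terms of weight $j$ lie in $t^{-2j/\nu}A_j$, and all degrees in $A$ and $R$ are
even. If $\delta>4/\nu$ and $R$ is finitely generated, then $B(\Phi,\lambda)$ is a cone
with singular vertex.
\end{proposition}

\begin{proof}
Let $F\in R$ have highest weight $j$, and hence lowest weight $-j$. Let $r\geq0$ be
minimal with $t^rF\in A$. If $r>0$, then over the generic point of $S$ the function
$t^rF$ is a non-zero Laurent polynomial in $u$, with exponents in $[-j,j]$. It has $\nu$
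zeros of order at least $r$, so $r\le2j/\nu$.

Let $f\in A_j$ be homogeneous and not divisible by $t$. Its restriction to $\Sigma$ pulls
back to a non-zero polynomial on the cover $\C^2$ of $S$. This polynomial is
semi-invariant for the Kleinian group, and invariant if $\nu=1$. Its degree is even,
since in types $D$ and $E$ the element $-1$ is a commutator, and since type $A_3$ is used
only with $\nu=1$.

Now let $j>0$, and let $N$ be sufficiently divisible. On the minimal resolution of $S$,
with exceptional curves $\Theta_i$, the power $f^N$ is a section of the line bundle
$\mathcal O(-Nj\sum_i\langle\lambda,\varpi_i\rangle\Theta_i)$ of class $Nj\lambda$. The
trivialization $u^2=Q$ over $S\setminus0$ preserves degrees. The order of a homogeneous
function along the central curve is half its degree. Hence $\deg f\ge\delta j$.

So a homogeneous element of $R$ of highest weight $j$ has degree at least
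$(\delta-4/\nu)j$. If $\delta>4/\nu$, then $R$ is positively graded, with generators of
degree at least $2$. The volume form of $X$ has degree $4$. It is regular on the smooth
locus of $B(\Phi,\lambda)$, because the divisors over $\Sigma$ are crepant. On a smooth
cone with such generators it would have degree at least $8$.
\end{proof}

\section{The terminalization}\label{sec:global}

Restrict $\cX$ and $\cY$ to the line $\C c$, with coordinate $\epsilon$. The
three-dimensional part of the fixed locus of $s$ in $\cX$ has degree two over
$\{t=0\}\subset\cX/\!/\TT$. Its special fibre consists of the images of the planes
$V^{zs}$, $z\in\mu_d$. These are $2/\nu$ surfaces which meet only at the origin. By
Grothendieck's connectedness theorem \cite[XIII.2.1]{SGA2}, distinct surfaces lie on
distinct components. Let $\Sigma$ be the component containing the image of $V^s$. It has
degree $\nu$. Put $B_c=\Spec R(X_c,\Sigma_c)$.

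\begin{proposition}\label{prop:global}
The map $\cY_c\to X_c/s$ is an isomorphism over $\tau\ne0$. If $m\ge3$, then $B_c$ is an
open subset of $\cY_c$, with the same singular points as $Y_U$. Moreover
$\cR=R(\cX,\Sigma)$ is then non-negatively graded, and $\cR/\epsilon\cR=\C[U]$.
\end{proposition}

\begin{proof}
Each component of $\Div\tau$ on $\cY$ is $\C^\times$-stable, so it meets $Y$ in a divisor.
The divisors of $Y$ in $\{\tau=0\}$ are the strict transform of $\{t=0\}$ and the
exceptional divisors over the $2/\nu$ surfaces. At their generic points, $\cY$ is the
blow-up of the $A_1$ locus of $\cX/s$. So the components of $\Div\tau$ are the strict
transform of $\{t=0\}$, the exceptional divisor $\Delta$ over $\Sigma$, and, if $\nu=1$, a
second exceptional divisor $\Delta'$. They are $\Q$-Cartier by \cite[12.1.8]{KollarMori},
because $Y$ is $\Q$-factorial and Cohen--Macaulay with isolated singularities.

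The general fibres of $\Delta$ and $\Delta'$ persist over all of $\cc_1$, so they are
orthogonal to $\cc_1$. Their intersection matrix with $\Delta,\Delta'$ is $-2$ times the
identity. Counting dimensions, we see that $\cc_1$, $\Delta$ and $\Delta'$ span
$H^2(Y,\C)$. A complete curve in $\cY_c$ is orthogonal to $c$, and hence to $\cc_1$, since
$c$ is very general. It therefore cannot be orthogonal to both $\Delta$ and $\Delta'$.
This proves the first claim.

Let $\cU\subset\cY$ be the complement of the support of $\Div\tau-\Delta$. By what we
have just shown, $\cU_c$ contains no complete curve. By \eqref{eq:tau} we have
$\cU\cap Y=Y_U$, and $-\Delta|_Y$ is the pull-back of an ample class on $\bar Y$. For
sufficiently divisible $r$, the bundle $\mathcal O_Y(-r\Delta)$ is thus globally
generated, and its $H^1$ is zero by Kawamata--Viehweg vanishing. So its sections lift to
$\cY$ and generate $\mathcal O_{\cY}(-r\Delta)$. Hence $\cU$ is projective over the
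spectrum of
\[
\textstyle\bigcup_r\tau^{-r}H^0(\cY,\mathcal O(-r\Delta))=\cR,
\]
and $\cR/\epsilon\cR=\C[U]$. It follows that $\cU_c$ is affine, so $\cU_c=B_c$.

Each module in the union has degrees bounded below, and $\C[U]$ is non-negatively graded
as $m\ge3$. By Nakayama's lemma so is $\cR$. Hence every point of $\cU$ has its limit in
$Y_U$. A section of singular points of $\cY$ therefore meets $\cU_c$ exactly when it meets
$Y_U$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}, except for case (b)]
Let $m\ge3$. Proposition~\ref{prop:outside} gives the column ``outside $Y_U$'' of
Table~\ref{tab:main}. It remains to find the singular points of $B_c$.

Over $\tau\ne0$ they are the $s$-orbits of singular points of $X_c$. These are isolated,
hence fixed by $\TT$. By Proposition~\ref{prop:local} and Lemmas~\ref{lem:roots}
and~\ref{lem:models}, an orbit of $q$ roots of level $j$ contributes $C_{qjd/h}$ if its
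component has type $A$. It contributes $X_4(2jd/h)$ or $X_5(5jd/h)$ if the type is $D_4$
or $D_5$. This is the column $\tau\neq0$.

Over $\tau=0$, Lemma~\ref{lem:models}(d) shows that only the fibres over $\TT$-fixed
points matter. There $B_c$ is locally $B(\Phi,\lambda)$, for the components $\Phi$ in
Table~\ref{tab:roots}. In particular these graded rings are finitely generated, by
faithful flatness. They have finitely many singular points over the vertex of
$Z_\lambda/s$, and those points are fixed by $\C^\times$. The components $A_1$ are covered
by Lemma~\ref{lem:models}(c). For the others, the table shows that $\delta>4/\nu$ exactly
when $k>1$ or $G=\mu_{30}\I$. Proposition~\ref{prop:cone} then gives exactly one singular
point.
\end{proof}

\section{Small groups}\label{sec:small}

We turn to Theorem~\ref{thm:main}(b). If $m\geq3$, only the singular points of the one
variety $B(\Phi,\lambda)$ with $\Phi\ne A_1$ are still to be found.

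\subsection{The groups $\mu_4\O$, $\mu_4\I$ and $\OT_2$}
Here $m=2$, and $E/N_2$ acts on $T^*(\PP^1\times\PP^1)$ through its action on the base. An
element $\gamma\in\SL_2$ acts diagonally, and $i\gamma$ also exchanges the factors. The
singular points of $Y$ lie over the zero section. Apart from the points
$(\ell_i,\ell_i)$, the pairs of opposite lines and their translates, every stabilizer
there is trivial or generated by one reflection.

At $(\ell_i,\ell_i)$ the stabilizer is abelian. Lemma~\ref{lem:abelian} gives $4C_2$ and
$2C_3$ for $\mu_4\O$, gives $2C_3$ and $2C_5$ for $\mu_4\I$, and gives $C_3$ and $C_4$ for
$\OT_2$.

At a pair of opposite lines the stabilizer is a dihedral reflection group of order $2q$.
We have $q=p_i$ for $\mu_4\Gamma$, and $q\le3$ for $\OT_2$. If $q\neq4$, the only possible
local model is $\widetilde\sY_q$. This contributes a point $\sY_5$ for $\mu_4\I$ and
nothing else. If $q=4$, the two classes of reflections stay distinct in $E/N_2$. So $Y$ is
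locally a $\Q$-factorial terminalization of $\C^4/(\mu_2\wr S_2)$, and this is smooth.

The result agrees with Table~\ref{tab:main}, because $X_5(1)\cong\sY_5$. Indeed, $X_5(1)$
occurs for $\mu_4\I$ by the first claim of Proposition~\ref{prop:global}, and it is not a
cyclic quotient by Lemma~\ref{lem:models}(b).

\subsection{The group $\mu_{12}\O$}
Here $(\Phi,\lambda)=(A_3,\varpi_2)$. By the proof of Lemma~\ref{lem:models}(a), we have
$X=V/H$ with $H=\langle\diag(i,-i)\rangle<\SL_2$, and the involution is the standard one.
So $B=\sY_1/H$. This is smooth, because $H$ acts freely on $\SL_2\times\C$.

\subsection{Components of type $D$}
A surface of type $D$ is itself a blow-up of the form \eqref{eq:R}. We use this to exchange
the roles of two circle actions.

\begin{lemma}\label{lem:swap}
Let $a>b\ge0$ and $\varepsilon\in\{0,1\}$, with $n=a+b+\varepsilon\geq4$ even. Let
$\lambda$ have $a$ entries $1/a$, $b$ entries $1/b$ and $\varepsilon$ entries $0$. Let
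$\nu=1$ if $b>0$ and $\nu=2$ if $b=0$. Then $B(D_n,\lambda)$ has the same singular points
as $\sY_{a+b}\sqcup\sY_{a-b}$ if $\varepsilon=1$, and as
$\sY'_{(a+b)/2}\sqcup\sY'_{(a-b)/2}$ if $\varepsilon=0$.
\end{lemma}

\begin{proof}
Put $\zeta=z^2$ and
\[
Q=(a^2\zeta-\tau)(b^2\zeta-\tau),\qquad
Q^\sharp=(\tau/a^2-\zeta)^a(\tau/b^2-\zeta)^b,\qquad p=t^n/(a^ab^b),
\]
omitting the factors involving $b$ if $b=0$. By the equation of the versal family
\cite{KatzMorrison}, $Z_\lambda\subset\C^4_{x,y,\zeta,t}$ is given by $vv'=Q^\sharp$. Here
$v,v'=x\pm zy$ if $\varepsilon=1$. If $\varepsilon=0$, then $v,v'=\zeta y+p\pm zx$, and a
factor $\zeta$ is cancelled from the equation.

The divisors $\{z=\lambda_it,\ v=0\}$ are restrictions of divisors on the versal family
whose classes are the standard basis vectors of $P$. So we can take
$D=\{t=az,\ v=0\}+\{t=bz,\ v=0\}$, without the second term if $b=0$. Then
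$D+sD=\Div Q$. For $b>0$ we may assume that $\Sigma=\{t=0,\ u=ab\zeta\}$.

Define $x',y'\in R$ by $u,s(u)=\tau y'+ab\zeta\pm tx'$ if $b>0$, and by
$u,s(u)=x'\pm ty'$ if $b=0$. In both cases the relation $u\,s(u)=Q$ becomes
\[
x'^2=\tau(y'^2-1)+z^2(a^2+2aby'+b^2).
\]
Let $Z^\sharp\subset\C^4_{x',y',\tau,z}$ be this threefold. It contains the divisors
\[
D_a=\{\tau=a^2z^2,\ x'=-z(ay'+b)\},\qquad D_b=\{\tau=b^2z^2,\ x'=-z(by'+a)\}.
\]
Put $D^\sharp=aD_a+bD_b$ and
$X^\sharp=\Spec\bigoplus_jH^0(\mathcal O(jD^\sharp))v^j$, with the involution
$z\mapsto-z$, $v\mapsto Q^\sharp/v$. Let $\Sigma^\sharp$ be the whole fixed surface if
$\varepsilon=1$, and $\{z=0,\ v=p\}$ if $\varepsilon=0$. Define $R^\sharp$ by
\eqref{eq:R}, with $z$ in place of $t$.

We claim that $R=R^\sharp$. Both rings are intersections of divisorial valuation rings in
the same field, and none of these divisors lies over $\zeta=\tau=0$. After inverting $Q$,
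both rings are generated by $x,y,x',y',\zeta,\tau$. Over the generic point of the line
$\tau=a^2\zeta$, adjoining $t$ and $z$ is \'etale. Along $t=az$, both rings are then
generated by $u$, $Q/u$ and $(v/u^a)^{\pm1}$. The same holds for $b$ if $b>0$, and the claim
follows.

The threefold $Z^\sharp$ is smooth except for two ordinary double points, at
$x'=\tau=z=0$, $y'=\pm1$. The divisors $D_a$ and $D_b$ belong to the same ruling at $y'=1$
and to opposite rulings at $y'=-1$. So $D^\sharp$ has degrees $a+b$ and $a-b$ at these
points. Now apply parts (c) and (d) of Lemma~\ref{lem:models} to $X^\sharp$.
\end{proof}

The lemma covers the following six groups. For the last two we have applied triality to
$\lambda$.
\[
\begin{array}{c|c|c|c|c}
G&\lambda&(a,b,\varepsilon)&\text{local models}&\text{singular points}\\\hline
\mu_6\T&(1,\frac12,\frac12,0)&(2,1,1)&\sY_3,\ \sY_1&\text{none}\\[2pt]
\mu_8\O,\ \mu_{20}\I&(1,\frac13,\frac13,\frac13)&(3,1,0)&\sY_2',\ \sY_1'&\text{none}\\[2pt]
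\mu_{10}\I&(\frac12,\frac12,\frac13,\frac13,\frac13,0)&(3,2,1)&\sY_5,\ \sY_1&\sY_5\\[2pt]
\mu_{12}\I&(1,\frac15,\frac15,\frac15,\frac15,\frac15)&(5,1,0)&\sY_3',\ \sY_2'&C_2\\[2pt]
\OT_4&(\frac13,\frac13,\frac13,0)&(3,0,1)&\sY_3,\ \sY_3&\text{none}\\[2pt]
\OT_6&(\frac14,\frac14,\frac14,\frac14)&(4,0,0)&\sY_2',\ \sY_2'&\text{none}
\end{array}
\]

\section{The group \texorpdfstring{$\mu_6\I$}{mu6 I}}\label{sec:last}

One group is left. Here $\Phi=E_7$, $\lambda=\frac15\varpi_2+\frac1{10}\varpi_6$, $\nu=1$
and $\delta=18/5$. Write $X=\Spec A$ and $B=\Spec R$ for the local models, and $R_n$ for
the part of $R$ of degree $n$. We shall compute the fixed scheme of $\C^\times$ on $B$.

\subsection{The ring}
The form of $X_c$ induces a $\TT$-invariant symplectic form on the completion of $X$, with
moment map $t$. Its components of degree less than $2$ descend to reflexive $2$-forms on
$Z_\lambda$. These vanish, as one sees by dividing by a power of $t$ and restricting to
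$S\setminus0$. The component of degree $2$ is then symplectic, because its square is the
lowest term of a volume form. So $A$ and $R$ have Poisson brackets of degree $-2$. We scale
them so that $\{t,f\}=jf$ for $f\in A_j$.

\begin{lemma}\label{lem:leading}
For $j>0$, every non-zero element of $t^{-2j}A_j$ is a leading term of an element of $R$.
\end{lemma}

\begin{proof}
The corresponding statement holds for $\C[U]=\C[\beta]^{\I}$, because $\beta$, $x^3+y^3$
and $xy$ have leading terms $x^3/t$, $x^3$ and $xy$. By the first step in the proof of
Proposition~\ref{prop:cone}, the associated graded ring of $\cR$ embeds in
$\cA_0^s\oplus\bigoplus_{j>0}t^{-2j}\cA_j$. By Proposition~\ref{prop:global}, both have
the Hilbert series of $\C[U][\epsilon]$, so they are equal. Surjectivity is preserved by
passing to the fibre at $c$ and by completing. It then descends to the graded ring $R$.
\end{proof}

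Let $Z_+=\Proj\bigoplus_{j\ge0}A_j$. This small partial resolution of $Z_\lambda$ extracts
the curves $\Theta_2$ and $\Theta_6$. On the minimal resolution of $S$, the group
$\C^\times$ fixes the central curve $\Theta_4$ and has weight $2i$ on the $i$-th curve of
each leg. So $Z_+$ has three fixed points.

The first is the image of the chain $\Theta_1,\Theta_3,\Theta_4,\Theta_5$. Its attracting
set is an open cone $O=\C^2/\mu_5\times\C$, with coordinates $\xi_0,\eta_0,t$ of degrees
$\frac45,\frac65,2$. The two curves lie in $t=0$, and are $\eta_0^2=\xi_0^3$ and
$\eta_0=0$. On the cover $\C^3$, the generator $f$ of $\mathcal O(D)$ has degree $\delta$,
so $\varphi=f/t^2$ has degree $-\frac25$. Since all degrees in $A$ are even, the sections of
$t^{-2j}\mathcal O(jD)$ on $O$ are spanned by those monomials
$\varphi^j\xi_0^a\eta_0^bt^l$ whose degree $\frac25(2a+3b+5l-j)$ is an even integer.

The other two fixed points are the outer ends of the two curves. They have orbifold
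coordinates $\rho,\rho',t$ of degrees $-2,4,2$, in which the curve is the $\rho$-axis and
$O$ is $\rho\ne0$. The generator of $\mathcal O(D)$ there has degree
\[
\delta+2\cdot\tfrac15=4\qquad\text{or}\qquad\delta+4\cdot\tfrac1{10}=4 .
\]
So $t^{-2j}\mathcal O(jD)$ is generated in degree $0$ at both points. We draw two
conclusions. A homogeneous section on $O$ of degree at most $0$ has no pole along $\rho=0$,
so it extends to $Z_+$. A global section of degree $2$ vanishes on both curves.

By Lemma~\ref{lem:leading} there are therefore $w\in R_{-2}$ and $\xi,\eta,T\in R_0$ with
leading terms $\varphi^5$, $\varphi^2\xi_0$, $\varphi^3\eta_0$ and $\varphi^5t$, and
\[
R_{\le0}=\C[w,\xi,\eta,T]
\]
is a polynomial ring. The filtration gives its generators the weights $5,2,3,5$. Put
$I=wR_2\subset R_0$. Since $R_{-2n}R_{2n}=w^nR_{2n}\subset I$ for $n\geq1$, the fixed scheme
of $\C^\times$ on $B$ is $\Spec R_0/I$. The second conclusion above gives, up to rescaling
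$\xi$ and $\eta$:
\begin{equation}\label{eq:lead}
\text{the top weight part of any element of }I\cap\C[\xi,\eta]
\text{ is divisible by }\eta(\eta^2-\xi^3).
\end{equation}

\subsection{The fixed curve}
The element $\tau w^2\in R_0$ has the same leading term as $T^2$. Completing the square, we
may assume that
\[
\tau w^2=T^2-g(\xi,\eta),
\]
where $g$ has weight at most $9$. For reasons of degree, $\{\eta_0,\xi_0\}$ is a non-zero
constant, and $\varphi$ commutes with $\xi_0$ and $\eta_0$. The bracket respects the
filtration. So $w$ commutes with $\xi$ and $\eta$, and $\{\eta,\xi\}$ is a non-zero multiple
of $w$. Moreover $w^{-1}\{T,\cdot\}$ acts on the span of $1,\xi,\eta$ by a triangular matrix
with eigenvalues $0,2,3$. After a triangular change of $\xi$ and $\eta$ we have
\[
\{\eta,\xi\}=w,\qquad\{T,\xi\}=2\xi w,\qquad\{T,\eta\}=3\eta w .
\]
Thus $I$ contains
\begin{equation}\label{eq:three}
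\tau w^2=T^2-g,\qquad w\{\tau,\xi\}=4\xi T-g_\eta,\qquad w\{\tau,\eta\}=6\eta T+g_\xi .
\end{equation}
It therefore contains $\Pi=2\xi g_\xi+3\eta g_\eta$ and $g_\eta^2-16\xi^2g$.

If $g$ were constant, then \eqref{eq:lead} would force $g=0$, and $t=\pm T/w$ would be
$s$-invariant. So $\Pi$ is non-zero, of weight at most $9$. By \eqref{eq:lead}, it generates
$I\cap\C[\xi,\eta]$, and both $\eta^3$ and $\xi^3\eta$ occur in $g$. The substitutions
$(\xi,\eta,T,w)\mapsto(a\xi,b\eta,abT,abw)$ preserve our normalizations. Using them we may
write
\[
g=\tfrac43\eta^3+(\gamma+\theta\xi)\eta^2+g_1(\xi)\eta+g_0(\xi),
\]
where $g_1$ has top term $\frac83\xi^3$ and $g_0$ has degree at most $4$.

Now compare coefficients in $g_\eta^2-16\xi^2g=\Pi\cdot\Pi'$.
\begin{itemize}
\item The terms in $\eta^4$ and $\eta^3$ give
$\Pi'=\frac43\eta+\frac19(6\gamma+4\theta\xi-16\xi^2)$.
\item The terms in $\eta^2$ give $\theta=-6$ and $g_1=(12-4\gamma)\xi^2+\frac83\xi^3$.
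\item The coefficients of $\xi^4\eta$ and of $\xi^6$ show that the coefficient of $\xi^4$ in
$g_0$ equals both $\frac13(4\gamma-12)$ and $4$. So $\gamma=6$.
\item The other terms linear in $\eta$, and the coefficient of $\xi^2$, give
$g_0=4\xi^4+4\xi^3+9\xi^2-9$.
\end{itemize}
We obtain
\[
\tfrac14\Pi=3\eta^3+(9-12\xi)\eta^2+(6\xi^3-21\xi^2)\eta+8\xi^4+6\xi^3+9\xi^2 .
\]
This quartic is singular at $(0,0)$, $(-3,3)$ and $(\frac32,3)$.

It is also irreducible. Otherwise its top weight part and its terms of degree four would give
it a factor $\eta+\frac43\xi-\beta_0$. Then $\Pi(0,\eta)=12\eta^2(\eta+3)$ gives
$\beta_0\in\{0,-3\}$, whereas $\Pi(\xi,3)=8(\xi+3)^2(2\xi-3)^2$ gives $\beta_0\in\{-1,5\}$.
An irreducible quartic has at most three singular points, so we have found them all.

\subsection{Conclusion}

\begin{proposition}\label{prop:last}
The variety $B$ has exactly two singular points over the vertex of $Z_\lambda/s$.
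\end{proposition}

\begin{proof}
Such points are isolated. So they lie on $F=\Spec R_0/I$, and the Poisson tensor vanishes at
them. Suppose that the tangent space of $F$ at a point has dimension at most one. For
$f\in I$ we have $f/w\in R$, and
\[
\{f/w,\xi\}=f_\eta+2\xi f_T,\qquad\{f/w,\eta\}=-f_\xi+3\eta f_T .
\]
These two vector fields are independent, so they are not both tangent to $F$. Hence $B$ is
smooth at the point. Conversely, $B$ is singular at every singular point of $F$, since the
fixed scheme of a torus on a smooth variety is smooth.

By \eqref{eq:three}, $F$ is isomorphic to the plane curve $\Pi=0$ away from $\xi=\eta=0$.
Over $\xi=\eta=0$ we have $T^2=-9$, and the first two functions in \eqref{eq:three} have
independent differentials. So the singular points of $B$ are the two points over $(-3,3)$ and
$(\frac32,3)$.
\end{proof}

This completes the proof of Theorem~\ref{thm:main}.

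\begin{proof}[Proof of Corollary~\ref{cor:O1}]
For $G=\mu_6\I$ we have $U=\Sym^3\C^2/\I$, and $Y_U$ is a $\Q$-factorial terminalization of
it. Its singular points are one $C_2$, one $X_5(1)\cong\sY_5$, and the two points of
Proposition~\ref{prop:last}.
\end{proof}

\clearpage
\section{Tables}

\begin{table}[htbp]
\centering\renewcommand{\arraystretch}{1.25}
\resizebox{\textwidth}{!}{$
\begin{array}{l|l||l|l|l||c|l}
G&k\text{ prime to}&\tau\ne0&\tau=0&\text{outside }Y_U&k=1&k>1\\\hline\hline
\mu_{6k}\T&2&6C_k&B&2C_2&2&9\\
\mu_{12k}\T&&9C_k,3C_{2k},C_{3k}&3\sY'_k&&4&16\ (13\text{ if }k=2)\\\hline
\mu_{4k}\O&6&5C_k&B&4C_2,2C_3&6&12\\
\mu_{8k}\O&3&8C_k,2C_{2k}&B&2C_3&4&13\\
\mu_{12k}\O&2&9C_k,C_{2k},2C_{3k},C_{4k}&B,\sY'_k&4C_2&8&19\\
\mu_{24k}\O&&12C_k,8C_{2k},4C_{3k},C_{4k}&2\sY'_k,\sY'_{2k}&&13&28\ (26\text{ if }k=2)\\\hline
\mu_{4k}\I&15&2C_k,X_5(k)&B&2C_3,2C_5&5&8\\
\mu_{6k}\I&10&2C_k,C_{2k},X_5(k)&B&2C_2,2C_5&8&9\\
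\mu_{10k}\I&6&12C_k,2C_{2k}&B&2C_2,2C_3&7&19\\
\mu_{12k}\I&5&6C_k,C_{4k},X_5(2k),X_5(3k)&B&2C_5&6&12\\
\mu_{20k}\I&3&15C_k,6C_{2k},2C_{4k},C_{5k}&B,\sY'_k&2C_3&11&28\ (27\text{ if }k=2)\\
\mu_{30k}\I&2&21C_k,7C_{2k},6C_{3k},C_{5k}&B,\sY'_k&2C_2&17&39\\
\mu_{60k}\I&&15C_k,14C_{2k},10C_{3k},&2\sY'_k,\sY'_{2k},\sY'_{3k}&&37&55\ (53\text{ if }k=2)\\
&&\quad7C_{4k},3C_{5k},2C_{6k}&&&&\\\hline
\OT_{2k}&6&2C_k&B&C_3,C_4&2&5\\
\OT_{4k}&6&6C_k&B&C_2,C_3&2&9\\
\OT_{6k}&2&4C_k,C_{3k},X_4(k)&B,\sY_k&C_4&3&9\ (8\text{ if }k=3)\\
\OT_{12k}&2&14C_k,C_{2k},2C_{3k}&2\sY_k,\sY_{2k}&C_2&4&21\ (19\text{ if }k=3)
\end{array}$}
\medskip
\caption{\label{tab:main}The singular points of $Y$. Those in $Y_U$ are sorted by the value
of $\tau$ at the corresponding point of $B_c$. The last two columns give the total number.}
\end{table}

\begin{table}[htbp]
\centering\renewcommand{\arraystretch}{1.25}
\resizebox{\textwidth}{!}{$
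\begin{array}{l|c|l|l|c}
G&(e_1,e_2,e_3)&\text{orbits with }t\ne0&\text{components of }\widehat\Phi_0&\delta\\\hline\hline
\mu_{6k}\T&(1,3,3)&1_2^3\ 2_1^3&D_4(2,1,1,0)&3k\\
\mu_{12k}\T&(2,3,3)&1_1^9\ 2_1^3\ 3_1&3A_1(2)&\\\hline
\mu_{4k}\O&(2,1,2)&1_6^2\ 2_3\ 3_2^2&D_5(2,2,2,0,0)&2k\\
\mu_{8k}\O&(2,1,4)&1_3^4\ 2_3^2\ 3_1^4&D_4(3,1,1,1)&8k/3\\
\mu_{12k}\O&(2,3,2)&1_2^6\ 2_1^3\ 2_4\ 3_2^2\ 4_1&A_3(2\varpi_2),\ A_1(4)&2k\\
\mu_{24k}\O&(2,3,4)&1_1^{12}\ 2_1^8\ 3_1^4\ 4_1&2A_1(2),\ A_1(4)&\\\hline
\mu_{4k}\I&(2,1,1)&1_{15}\ 3_{10}^*\ 5_3&E_7(2\varpi_5)&12k/5\\
\mu_{6k}\I&(1,3,1)&1_{10}\ 2_{10}^*\ 4_5\ 5_2&E_7(2\varpi_2+\varpi_6)&18k/5\\
\mu_{10k}\I&(1,1,5)&1_6^2\ 2_3^4\ 3_2^4\ 4_3^2\ 6_1^2&D_6(3,3,2,2,2,0)&10k/3\\
\mu_{12k}\I&(2,3,1)&1_5^3\ 2_{10}^*\ 3_{10}^*\ 4_5\ 5_1^3&D_6(5,1,1,1,1,1)&16k/5\\
\mu_{20k}\I&(2,1,5)&1_3^5\ 2_3^4\ 3_1^{10}\ 4_3^2\ 5_3\ 6_1^2&D_4(3,1,1,1),\ A_1(6)&8k/3\\
\mu_{30k}\I&(1,3,5)&1_2^7\ 2_1^{14}\ 3_2^4\ 4_1^7\ 5_2\ 6_1^2&D_4(4,2,1,1),\ A_1(4)&6k\\
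\mu_{60k}\I&(2,3,5)&1_1^{15}\ 2_1^{14}\ 3_1^{10}\ 4_1^7\ 5_1^3\ 6_1^2&2A_1(2),\ A_1(4),\ A_1(6)&\\\hline
\OT_{2k}&(2,1,1)&1_{12}\ 3_4&D_6(2,2,2,0,0,0)&k\\
\OT_{4k}&(1,1,4)&1_6^2\ 2_3^2\ 3_2^2&D_4(3,1,1,1)&4k/3\\
\OT_{6k}&(2,3,1)&1_4^3\ 2_6^*\ 3_4\ 4_1&D_4(2,0,0,0),\ A_1(4)&k\\
\OT_{12k}&(1,3,4)&1_2^6\ 2_1^8\ 3_2^2\ 4_1&2A_1(2),\ A_1(4)&
\end{array}$}
\medskip
\caption{\label{tab:roots}Root data. The symbol $j_q^r$ stands for $r$ pairs of orbits,
exchanged by $t\mapsto-t$, each orbit having $q$ roots of level $j$. A star marks a single
pair with component $D_4$ ($q=6$) or $D_5$ ($q=10$); all other components have type $A$.
Each component of $\widehat\Phi_0$ is followed by the projection of $\varpi$ (for $A_1$, by
the level of its root). Multiplying this by $d/h$ gives $\lambda$.}
\end{table}

\clearpage
\end{document}
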